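\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\tilde U}

\begin{document}

\title{Non-Universal Equation of State of the Two-Dimensional Bose Gas
at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pressure of a dilute two-dimensional Bose gas first depends on the shape
of the interaction at third order in the chemical potential $\mu$. We obtain
this term in closed form through next-to-next-to-leading order in
$1/\ln(1/\mu a_s^2)$, where $a_s$ is the scattering length. The effective range
generates a three-body coupling, whose running we solve to all orders and
combine with an analytical two-loop calculation of the energy. The result
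contains every term of order $\mu^3$ that dominates over the contribution of
the three-body scattering area, and the first two corrections to that
contribution. It corrects the available one-loop formulas and also fixes the
non-universal part of the leading thermal pressure.
\end{abstract}

\maketitle

\noindent{\it Introduction}.
The ground state of a dilute two-dimensional (2D) Bose gas is described by a
series in the inverse logarithm of the gas parameter, whose terms depend only on
the scattering length $a_s$. The first two terms are due to Schick
\cite{schick} and Popov \cite{popov} and are now theorems \cite{ly,fournais}.
The two-loop term was studied by Andersen \cite{andersen} and determined by
Mora and Castin \cite{mc} (see also \cite{pastukhov}).

The dependence on the shape of the potential is less settled. Salasnich
\cite{sala} added a finite-range vertex and found that the one-loop pressure is
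multiplied by an algebraic function of $\mu$ (see also \cite{tononi}). Beane
\cite{beane} objected to this result and obtained a one-loop correction smaller
by one power of the coupling. A lattice Bogoliubov calculation by Castin
\cite{wc} gives a third answer. A three-body force contributes at the same
order in the density \cite{beane10}. Recently Liang, Yu, and Tan \cite{lyt}
defined the corresponding parameter, the three-body scattering area, and gave an
approximate formula for its effect on the energy.

In this Letter we show that the effective range and the three-body force must
be renormalized together, and we compute the effect of each through two loops.
The main result is Eq.~(\ref{main}). The strategy is the one used by Braaten
and Nieto in three dimensions \cite{bn}: the three-body problem supplies a
running coupling, which absorbs the divergences of the many-body calculation.
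Our derivation is a systematic expansion in effective field theory. We do not
claim mathematically rigorous bounds on its remainders.

\medskip
\noindent{\it Effective field theory for the 2D Bose gas}.
We set $\hbar=m=k_B=1$ and consider a repulsive isotropic interaction of finite
range. Its s-wave phase shift defines $a_s$ and the effective area $\sigma$:
\begin{equation}
\frac{\pi}{2}\cot\delta_0(k)=\frac12\ln\frac{k^2}{\epsilon_0}+\sigma k^2+O(k^4),
\qquad \epsilon_0=\frac{4e^{-2\gamma}}{a_s^2},
\label{ere}
\end{equation}
where $\gamma$ is Euler's constant. Hard disks have $\sigma=a_s^2/4$. Three
constants will recur:
\begin{equation}
\ell=\ln\tfrac43,\qquad \Theta=\Li(\tfrac14),\qquad \zeta_2=\pi^2/6 .
\end{equation}
With $\rho=|\psi|^2$, the Euclidean Lagrangian density is
\begin{equation}
\mathscr L=\psi^*\Big(\partial_\tau-\frac{\nabla^2}{2}-\mu\Big)\psi
+\frac{g_0}{2}\rho^2+\frac{g_2}{2}(\nabla\rho)^2+\frac{g_3}{6}\rho^3 .
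\label{lag}
\end{equation}
Up to field redefinitions, $g_2$ and $g_3$ are the only Galilean-invariant
couplings with the dimension of an area. All others affect the pressure at order
$\mu^4$, up to logarithms. We therefore work to first order in $g_2$ and $g_3$.
The model of Refs.~\cite{sala,beane} has $g_3=0$.

We regularize in $d=2-2\eps$ dimensions and write $\int_k=\int d^dk/(2\pi)^d$.
The two-body T matrix is given by
\begin{equation}
\frac{1}{\mathcal T(E)}=\frac{1}{\mathcal T_0(E)}-2wE,\qquad
\frac{1}{\mathcal T_0(E)}=\frac1{g_0}+\frac{\Gamma(\eps)(-E)^{-\eps}}{(4\pi)^{1-\eps}},
\qquad w=\frac{g_2}{g_0^2}.
\end{equation}
Comparison with Eq.~(\ref{ere}) gives $w=\sigma/4\pi$. The renormalized coupling
at the scale $M$ is defined as $g=\mathcal T_0(-M^2)$, so that
\begin{equation}
g_0=zg,\qquad z=\frac{1}{1-\alpha/\eps},\qquad
\alpha=\frac{\Gamma(1+\eps)\,gM^{-2\eps}}{(4\pi)^{1-\eps}} .
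\end{equation}
At $d=2$ one has $\alpha=g/4\pi=1/y$, with $y=\ln(\epsilon_0/M^2)$.

\medskip
\noindent{\it Running three-body coupling}.
By the equation of motion, the $g_2$ term of Eq.~(\ref{lag}) is equivalent to
\[
-wg_0^2\,\psi^{*2}\big(\partial_\tau-\tfrac14\nabla^2-2\mu\big)\psi^2-2wg_0^3\rho^3 .
\]
We may thus use an energy-dependent pair coupling $g_0+2wg_0^2E$ together with
the three-body coupling $h=g_3-12wg_0^3$.

Consider three bosons with energy $E$ and zero total momentum. Let $A(p)$ be
$g_0$ times the amplitude for two of them to coincide while the third has
momentum ${\bf p}$. For $w=h=0$ it obeys the Skorniakov--Ter-Martirosian
equation \cite{stm}
\begin{equation}
\frac{A(p)}{\mathcal T_0(E-3p^2/4)}
+2\int_q\frac{A(q)}{p^2+q^2+{\bf p}\cdot{\bf q}-E}=0 .
\label{stm}
\end{equation}
The function $A$ is finite as $\eps\to0$, because the 2D zero-range theory needs
only two-body renormalization \cite{dft}. The matrix element of the
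perturbation is
\begin{equation}
\delta=6w\int_p\Big(E-\frac{3p^2}{4}\Big)|A(p)|^2+\frac{h}{g_0^2}|N|^2,
\qquad N=\int_pA(p).
\label{shift}
\end{equation}

For $p^2\gg|E|$, the region $q^2\sim|E|$ contributes $2N/p^2$ to
Eq.~(\ref{stm}). Hence $A\to N\A$, where $\A$ does not depend on the state and
is found by iteration. The first iteration requires
\begin{equation}
\int_q\frac{p^{2+2\eps}}{q^2(p^2+q^2+{\bf p}\cdot{\bf q})}
=\frac{\Gamma(1+\eps)}{(4\pi)^{1-\eps}}\,a,\qquad
a=\int_0^1\frac{dx}{[x(1-x/4)]^{1+\eps}}
=-\frac1\eps+\ell+\Big(2\Theta+\frac{\ell^2}{2}\Big)\eps+\dots
\label{a}
\end{equation}
and gives
\begin{equation}
\A=-\frac{2g_0}{p^2}\Big[1+\beta z\alpha\Big(\frac{4M^2}{3p^2}\Big)^{\eps}+\dots\Big],
\qquad
\beta=-\frac1\eps-2\Big(\frac34\Big)^{\eps}a
=\frac1\eps-4\ell+(2\ell^2-4\Theta)\eps+\dots
\end{equation}
Let $\int_>$ and $\int_<$ denote integration over $3p^2/4>M^2$ and over its
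complement. With $r=(3/4)^\eps(1-\zeta_2\eps^2+\dots)$, we find through
$\alpha^2$
\begin{equation}
Z\equiv1-\int_>\A=1+\frac{2rz\alpha}{\eps}\Big(1+\frac{\beta z\alpha}{2}\Big),
\qquad
\int_>p^2\A^2=\frac{4g_0rz\alpha}{\eps}(1+\beta z\alpha).
\label{Z}
\end{equation}
We define the renormalized three-body coupling $H$ by
\begin{equation}
g_3=12wg_0^3+g_0^2\Big[HZ^2+\frac92\,w\int_>p^2\A^2\Big].
\label{g3}
\end{equation}
Up to powers of $E/M^2$ we have $ZN=\int_<A$, and Eq.~(\ref{shift}) becomes
$6w\int_<(E-3p^2/4)|A|^2+H|\int_<A|^2$. This is finite when $H$ is finite.
Equation (\ref{g3}) shows that $g_3=0$ is inconsistent if $g_2\ne0$.

The running of $H$ can be found to all orders. At $d=2$ we have
$p^2\A=-4\pi Z'$, where the prime denotes $d/dy$. The angular average of the
kernel in Eq.~(\ref{stm}) has the Mellin transform
\begin{equation}
\int_0^\infty\frac{x^{s-1}dx}{\sqrt{1+x+x^2}}
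=\frac{\pi}{\sin\pi s}\,{}_2F_1(s,1-s;1;\tfrac14)
=\frac1s+\ell+(\zeta_2-\Theta)s+O(s^2).
\end{equation}
At large $p$, Eq.~(\ref{stm}) therefore reads
\begin{equation}
-yZ'+2\big[Z-\ell Z'+(\zeta_2-\Theta)Z''+\dots\big]=0,
\end{equation}
where the dots stand for higher derivatives with constant coefficients. This
operator maps $y^k$ to $(2-k)y^k$ plus lower powers. The solution in descending
powers of $y$ is thus unique up to normalization, and it terminates:
$Z\propto(y+2\ell)^2-2\zeta_2+2\Theta$. This agrees with the $p^{-2}\ln p$ tail
of Ref.~\cite{bellotti}. At $y=\ln(4R^2/3a_s^2)$ the polynomial equals
$4F^{(0)}(R)$, where $F^{(0)}$ is the position-space solution of
Ref.~\cite{lyt}.

The bare couplings do not depend on $M$, so Eq.~(\ref{g3}) implies
$(HZ^2)'=-\frac92\sigma Z'^2$. Integration gives
\begin{equation}
H=\frac{4D/\pi^2-6\sigma(y+2\ell)^3}
{\big[(y+2\ell)^2-2\zeta_2+2\Theta\big]^2}.
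\label{H}
\end{equation}
The integration constant $D$ is normalized as the three-body scattering area of
Ref.~\cite{lyt}, from which it can differ by a fixed multiple of $\sigma$. At
low energy $H\to-6\sigma/y$ whatever its initial value. This is why the leading
non-universal terms are fixed by two-body data.

\medskip
\noindent{\it Two-loop ground-state energy}.
We work at fixed mean density $n$ and use the density and phase variables
$\psi=\sqrt\rho\,e^{i\phi}$ \cite{popov,pastukhov}. Jacobian and ordering terms
are scaleless and vanish. The Hamiltonian density is
\begin{equation}
\frac{\rho}{2}(\nabla\phi)^2+\Big(\frac1{8\rho}+\frac{g_2}{2}\Big)(\nabla\rho)^2
+\frac{g_0}{2}\rho^2+\frac{g_3}{6}\rho^3 .
\end{equation}
Put $\chi=4ng_2$, $\nu=ng_3/g_0$, $\lambda=1+\chi$, and
$\kappa^2=4g_0n(1+\nu)/\lambda$. We measure momenta in units of $\kappa$ and
write $x=k^2$ and $e=\sqrt{x(x+1)}$. The excitations have energy
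$\sqrt\lambda\,\kappa^2e/2$ and structure factor $S_k=x/(\sqrt\lambda\,e)$. The
amplitudes of a mode in $\rho$ and in $\phi$ are $\sqrt{nS_k}$ and
$1/(2\sqrt{nS_k})$. The one-loop integrals $J_j=\int_kx^j/e$ are
\begin{equation}
J_0=\frac K\eps,\qquad J_1=-\frac{d-1}{d}J_0,\qquad J_2=-\frac{d+1}{d+2}J_1,
\qquad
K=\frac{4^\eps\,\Gamma(1+\eps)\Gamma(1-2\eps)}{(4\pi)^{1-\eps}\Gamma(1-\eps)^2}.
\end{equation}
The energy density is then
\begin{equation}
\E=\frac{g_0n^2}{2}+\frac{g_3n^3}{6}
+\frac{\sqrt\lambda\,\kappa^{d+2}J_1}{4(d+2)}+\E_2+\dots
\label{E}
\end{equation}

The two-loop term $\E_2$ consists of the quartic vertex at first order and the
cubic vertices at second order. The latter create three excitations with
${\bf k}_1+{\bf k}_2+{\bf k}_3=0$. We introduce $u={\bf k}_1\cdot{\bf k}_2$ and
the symmetric functions
\begin{gather}
S=\sum_ix_i,\qquad C=3+2S,\qquad \Pi=x_1x_2x_3,\qquad G=4(x_1x_2-u^2),
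\qquad e_\Sigma=\sum_ie_i,\nonumber\\
\M=\sum_{i<j}{\bf k}_i\cdot{\bf k}_j\Big(1+\frac{e_ie_j}{x_ix_j}\Big).
\end{gather}
To first order in $\nu$ and $\chi$,
\begin{equation}
\E_2=\frac{\kappa^{2d+2}}{n}\Big\{\frac{J_1J_2}{8\lambda}
-\frac1{48}U\big[\Pi\M^2+(2\nu+\chi S)\Pi\M\big]\Big\},\qquad
U[F]=\int_{k_1}\int_{k_2}\frac{F}{e_1e_2e_3\,e_\Sigma}.
\end{equation}
Substituting $e_i^2=x_i^2+x_i$, one verifies the identities
\begin{align}
\Pi\M&=\frac{G(C-1)}{8}+\frac{e_\Sigma}{2}
\Big[e_1e_2e_3+\sum_{\rm cyc}e_3(u-x_1x_2)\Big],\\
\Pi\M^2&=\frac{GC}{4}+\frac{e_\Sigma}{2}\Big[3e_1e_2e_3+\sum_{\rm cyc}e_3
\big\{x_1x_2(2x_1+2x_2+1)+u(4x_1x_2+2x_1+2x_2+3)\big\}\Big],
\end{align}
where the sums run over cyclic permutations of the momenta. In $U$, the terms
proportional to $e_\Sigma$ are scaleless or factorize, since the angular
averages are $\langle u\rangle=0$ and $\langle u^2\rangle=x_1x_2/d$. They
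contribute $-\frac32J_1^2$ to $U[\Pi\M]$, $3J_1^2/d-6J_1J_2$ to $U[S\Pi\M]$,
and $\frac32J_1^2+6J_1J_2$ to $U[\Pi\M^2]$. With $W_j=U[GC^j]$ we obtain, in
any dimension,
\begin{equation}
\E_2=-\frac{\kappa^{2d+2}}{192\,n}\Big\{W_1+\nu(W_1-W_0)
+\frac\chi4(W_2-4W_1+3W_0)+6J_1^2\Big(1-2\nu+\frac{2\chi}{d}\Big)\Big\}.
\label{E2}
\end{equation}
The three integrals are evaluated in the Appendix. Up to $O(\eps)$,
\begin{equation}
\frac{W_0}{K^2}=\frac{3\ell}{\eps}+\frac{3\ell^2}{2}-3\zeta_2,\qquad
\frac{W_1}{K^2}=-\frac3{\eps^2}+\frac6\eps+12-18\ell,\qquad
\frac{W_2}{K^2}=\frac9{\eps^2}-\frac{27}{\eps}-15+27\ell .
\label{W}
\end{equation}

\medskip
\noindent{\it Zero-temperature results}.
We choose $M^2=gn$. Each loop then carries the factor
$g_0K(4g_0n)^{-\eps}=\alpha z^{1-\eps}(1+\zeta_2\eps^2+\dots)$. For
$\nu=\chi=0$, Eqs.~(\ref{E}), (\ref{E2}), and (\ref{W}) give
\begin{equation}
\E_u=\frac{gn^2}{2}\Big[1+\frac\alpha2+(12\ell-5)\alpha^2+\dots\Big],\qquad
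\mu=\frac{d\E_u}{dn}=gn\big[1+\alpha+(12\ell-4)\alpha^2+\dots\big],
\label{mu}
\end{equation}
where we used $n\,d\alpha/dn=\alpha^2/(1-\alpha)$. The universal pressure is
therefore
\begin{equation}
P_u=\frac{\mu^2}{8\pi}\Big[L-\frac12+\frac{6-12\ell}{L}+\dots\Big],\qquad
L=\ln\frac{\epsilon_0}{\mu}=\frac1\alpha-\alpha+O(\alpha^2).
\label{Pu}
\end{equation}
The coefficient $6-12\ell=2.548$ agrees with the value $8I/\pi$, with
$I\simeq1.0005$, found numerically in Ref.~\cite{mc}. This tests both
Eq.~(\ref{E2}) and the method of the Appendix.

The part of Eq.~(\ref{E}) linear in $\nu$ and $\chi$ is
$\delta\E=\frac16g_3n^3R_3+wg_0^3n^3R_2$, with
\begin{align}
R_3&=1+\Big[-\frac6\eps+6+6(1-\zeta_2)\eps\Big]\alpha
+\Big[\frac{15}{\eps^2}-\frac{36-6\ell}{\eps}-81+144\ell+3\ell^2+30\zeta_2\Big]\alpha^2,\\
R_2&=\Big[\frac3\eps-\frac72+\Big(3\zeta_2-\frac{11}4\Big)\eps\Big]\alpha
+\Big[-\frac{12}{\eps^2}+\frac{57-6\ell}{2\eps}+\frac{239}{4}-105\ell
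-\frac{3\ell^2}{2}-24\zeta_2\Big]\alpha^2 .
\end{align}
Inserting Eqs.~(\ref{Z}) and (\ref{g3}) and letting $\eps\to0$, we find
\begin{align}
\delta\E={}&\frac{g^2n^3H}{6}\Big[1+(6-4\ell)\alpha
+\big(-45+120\ell+18\ell^2-8\Theta-4\zeta_2\big)\alpha^2+\dots\Big]\nonumber\\
&+wg^3n^3\Big[2+\Big(\frac{17}{2}-3\ell\Big)\alpha
+\Big(-\frac{113}{2}+165\ell+21\ell^2-12\Theta-6\zeta_2\Big)\alpha^2+\dots\Big].
\end{align}
All double and simple poles have canceled, including those proportional to
$\ell$. This is a second check, since the counterterms were fixed in vacuum.
With Eq.~(\ref{H}), the non-universal energy density becomes
\begin{align}
\delta\E={}&16\pi^2\sigma n^3\alpha^3\Big[1+\Big(\frac52+3\ell\Big)\alpha
+\Big(-\frac{23}{2}+57\ell-9\ell^2-\pi^2\Big)\alpha^2+O(\alpha^3)\Big]\nonumber\\
&+\frac{32}{3}Dn^3\alpha^6\Big[1+(6-12\ell)\alpha
+\big(-45+72\ell+90\ell^2-12\Theta\big)\alpha^2+O(\alpha^3)\Big],
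\label{dE}
\end{align}
where $\alpha$ is the small root of $1/\alpha=\ln[\epsilon_0/(4\pi\alpha n)]$.

To first order, the shift of the pressure at fixed $\mu$ is $-\delta\E$ at
fixed $n$. Equation (\ref{mu}) gives
$(gn)^3=\mu^3[1-3\alpha+(18-36\ell)\alpha^2+\dots]$. Eliminating $\alpha$ in
favor of $L$, we arrive at
\begin{equation}
\boxed{\;
P=P_u-\frac{\sigma\mu^3}{4\pi}\Big[1+\frac{c_1}{L}+\frac{c_2}{L^2}+O(L^{-3})\Big]
-\frac{D\mu^3}{6\pi^3L^3}\Big[1+\frac{b_1}{L}+\frac{b_2}{L^2}+O(L^{-3})\Big]\;}
\label{main}
\end{equation}
up to terms of order $\mu^4$ times powers of $L$. The coefficients are
\begin{align}
c_1&=3\ell-\tfrac12\simeq0.363, &
c_2&=-1+12\ell-9\ell^2-\pi^2\simeq-8.162,\nonumber\\
b_1&=3-12\ell\simeq-0.452, &
b_2&=-48+72\ell+90\ell^2-12\Theta\simeq-23.05 .
\end{align}

In Eq.~(\ref{main}), $P_u$ stands for the whole universal contribution, of which
Eq.~(\ref{Pu}) shows three terms. It cancels between two gases with the same
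$a_s$ and $\mu$, and Eq.~(\ref{main}) gives the asymptotic expansion of their
pressure difference. The coefficient of $\sigma\mu^3/L^3$ changes under the
redefinition $D\to D+{\rm const}\times\sigma$. Thus $1$, $c_1$, and $c_2$ are
all the coefficients of the first bracket that can be stated without a
three-body convention. Since Eq.~(\ref{H}) is rational in $y$, no term
$\sigma\mu^3L^{-3}\ln L$ arises.

We can now compare with earlier work. The one-loop constant $-7/2$ in $R_2$
reproduces Beane's result $\delta P=+7\sigma\mu^3/(8\pi L)$ \cite{beane}. That
result omits the induced three-body coupling, whose contribution is larger by a
factor of order $L$ and has the opposite sign. Castin's lattice result
$\delta P=+\sigma\mu^3/2\pi$ \cite{wc} does not include the running of $H$
between the lattice spacing and the healing length. The formula of
Ref.~\cite{sala}, linearized and with $g_0=4\pi/L$, gives three times our
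leading term.

For the weak potentials considered in Ref.~\cite{sala}, $D$ is large and can be
computed. Let $\tilde V(k)=g_Vf(k^2)$, with $g_V\ll1$ and
$f(x)=1-R^2x/4+\dots$, so that $\sigma\simeq-\pi R^2/g_V$. Define $x_*$ by
\begin{equation}
\int_{x_0}^\infty\frac{f(x)^3}{x^2}\,dx
=\frac1{x_0}-\frac{3R^2}{4}\ln\frac{x_*}{x_0}+o(1),\qquad x_0\to0 .
\end{equation}
Bogoliubov theory applies when $\mu R^2\ll1$ and $g_V\ln(1/\mu R^2)\ll1$. Its
$n^3$ term is the one-loop $R_2$ contribution plus the short-distance
contribution $n^3\int_k\tilde V^3/k^4$. Their sum is
$wg^3n^3\alpha\,[3\ln(x_*/gn)-\frac72]$. Matching to Eq.~(\ref{dE}) yields
\begin{equation}
D=-\frac{3\pi^2}{2}\sigma y_*^3,\qquad
y_*=\ln\frac{\epsilon_0}{x_*}+5\ell+O(g_V).
\end{equation}
Since $D$ does not depend on the density, this value also holds at all lower
densities. Using $y_*\simeq4\pi/g_V$, we find to leading logarithmic accuracy
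\begin{equation}
\frac{P-P_u}{P_u}\simeq\frac{\mu R^2}{2}\,\frac{y_*}{L}
\Big(1-\frac{y_*^3}{L^3}\Big)\le0.24\,\mu R^2,
\end{equation}
to be compared with $\frac32\mu R^2$ in Ref.~\cite{sala}. For the parameters
proposed there, $na_s^2=10^{-5}$ and $nR^2=0.06$, the effect is of order $1\%$
rather than the quoted $20\%$.

\medskip
\noindent{\it Finite-temperature results}.
As $T\to0$ at fixed $\mu$, the thermal pressure is that of free phonons. By
Galilean invariance their squared velocity is
$\partial_\mu P/\partial_\mu^2P$, evaluated at $T=0$. Hence
\begin{equation}
P(\mu,T)=P(\mu)+\frac{\zeta(3)}{2\pi}\,
\frac{\partial_\mu^2P}{\partial_\mu P}\,T^3+o(T^3),
\end{equation}
and Eq.~(\ref{main}) fixes the non-universal part of the $T^3$ coefficient to
the same relative accuracy. The effective area multiplies this coefficient by
\begin{equation}
1-\frac{\sigma\mu}{L}\Big[3+\frac{15+18\ell}{2L}
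+\frac{-\frac{13}{2}+111\ell-27\ell^2-3\pi^2}{L^2}+O(L^{-3})\Big].
\end{equation}
The range thus enters the leading thermal term. In the Gaussian treatment of
Ref.~\cite{sala} it first appears at order $T^5$.

\medskip
\noindent{\it Conclusions}.
We have derived the order-$\mu^3$ pressure of the 2D Bose gas, with three
orders in $1/L$ for the effective area and three for the three-body scattering
area. The next terms require a three-loop calculation. Equation (\ref{dE})
could be tested by comparing quantum Monte Carlo energies for potentials with
the same scattering length, since the slowly converging universal series drops
out of the difference.

\medskip
\noindent{\it Appendix: the two-loop integrals}.
Here two-loop integrals are measured in units of $K^2$, so that $J_0=1/\eps$.
We use a loop-tree decomposition \cite{catani} and integration by parts
\cite{ct}.

\smallskip
\noindent{\it (a) Reduction to a surface}.
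Let $\Delta_0=1/(e_1e_2e_3e_\Sigma)$ and
$\Delta_i=1/[e_1e_2e_3(e_\Sigma-2e_i)]$, with principal values understood. For
symmetric $F$ the integrals of $F\Delta_1$, $F\Delta_2$, and $F\Delta_3$ are
equal. In $U[F]$ we may therefore replace $\Delta_0$ by
\begin{equation}
\Delta_0-\Delta_3+\frac{\Delta_1+\Delta_2}{2}
=\frac1{e_1e_2}\Big[\frac{2}{e_3^2-(e_1+e_2)^2}+\frac1{e_3^2-(e_1-e_2)^2}\Big].
\label{tree}
\end{equation}
Write $X_i=1+2x_i=(t_i+t_i^{-1})/2$ and $e_i=(t_i^{-1}-t_i)/4$. Extending $t_1$
to values above $1$ reverses the sign of $e_1$ and accounts for the second term.
The radial measure is
\[
dm=[1+O(\eps^2)]\,(16x_1x_2)^{-\eps}\,\frac{dt_1dt_2}{t_1t_2}\times
\begin{cases}2,&0<t_1<1,\\ 1,&t_1>1,\end{cases}
\qquad 0<t_2<1,
\]
normalized so that $\int dm=3J_0^2$. The denominator equals
$(X_3^2-X_\pm^2)/4$, where $X_\pm=1+2x_\pm=\pm\sqrt{1+4(e_1+e_2)^2}$.
Polynomial division in $x_3$ gives
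\begin{equation}
U[F]=\int dm\,Q_F+\U[F],\qquad
\U[F]=\int dm\sum_\pm\frac{F_\pm}{X_\pm}\Big\langle\frac1{x_3-x_\pm}\Big\rangle .
\label{div}
\end{equation}
Here $F_\pm$ is $F$ at $x_3=x_\pm$, and $Q_F$ is the angular average of the
quotient. With $B=X_1+X_2$, and omitting scaleless terms proportional to
$e_1e_2$,
\begin{equation}
Q_G=Q_{GC}=-1,\qquad Q_{GC^2}=\Big(24-\frac{16}{d}\Big)x_1x_2-1,\qquad
Q_{C^2}=4,\qquad Q_{C^3}=16B-4 .
\label{Q}
\end{equation}

The roots $x_\pm$ are two sheets of the surface
\begin{equation}
G_e\equiv2\sum_{i<j}e_i^2e_j^2-\sum_ie_i^4=G(S+1)^2-4C\Pi=0 .
\end{equation}
On each sheet choose $t_3$ so that $\sum e_i=0$. Then
$C=\sum t_i=\sum t_i^{-1}>0$ and $G=C(1-s)^2/4s$, with $s=t_1t_2t_3$. On the
$+$ sheet $G\ge0$, and the principal-value average in Eq.~(\ref{div}) vanishes
at $d=2$. On the $-$ sheet $G<0$, and the average equals $1/\sqrt{-G}$ at
$d=2$. We write $\varrho=G_-\langle(x_3-x_-)^{-1}\rangle/X_-$. As $t_2\to0$ at
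fixed $t_1$, one has $\varrho\to1$ and $C_-\to t_1$.

\smallskip
\noindent{\it (b) The integral $W_0$}.
This integral has only an overall logarithmic divergence. We split it at
$x_1=1/4\tau$ and let $\tau\to0$.

Below the split we can set $d=2$, and the integrand is $\varrho-1$. On the $-$
sheet we change variables to $C$ and $\eta=2\sqrt{C(1+x_1)}$. With
$\xi=\sqrt{\eta^2-(C-1)(C+3)}$, one has at fixed $t_1$
\[
\Big|\frac{dt_2}{t_2X_-}\Big|=\frac{2\,|dC|}{\xi\sqrt{\eta^2-(C+1)^2}},\qquad
-G=\frac{x_1[\eta^2-C(C+1)]^2}{C\,[\eta^2-(C+1)^2]} .
\]
It follows that
\begin{equation}
\varrho\,\frac{dt_1dt_2}{t_1t_2}=\frac{dC}{C}\,\partial_\eta\Psi\,d\eta,\qquad
\Psi=2\ln(\eta+\xi)+\frac12\ln\Big|\frac{(C+1)\xi-2\eta}{(C+1)\xi+2\eta}\Big| .
\end{equation}
The region $t_1<1$ has $\tau<C<1$, and the region $t_1>1$ has $1<C<1/\tau$. In
both, $\eta$ runs from $C+1$ to $\sqrt{C/\tau}$. Near the lower end,
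$\eta^2-(C+1)^2\simeq t_2^2(C-1/C)^2$. With a temporary cutoff $t_2>\tau'$, the
increment of $\Psi$ is
\[
\ln\frac{16C^2}{\tau\tau'\,|C-1|(C+3)^3}+\delta\Psi ,
\]
where $\delta\Psi$ is negligible unless $C\sim\tau$ or $C\sim1/\tau$. In these
two regions $v=\xi/\eta$ at the upper end obeys $v^2=1+3\tau/C$ and
$v^2=1-C\tau$, respectively. They contribute
\begin{align}
k_<&=\int_1^2\frac{2v\,dv}{v^2-1}
\Big[2\ln\frac{1+v}{2}+\frac12\ln\frac{3(2-v)}{2+v}\Big]
=-\frac\Theta2+\ln^22-3\ln2\ln3+\frac32\ln^23,\nonumber\\
k_>&=\int_0^1\frac{2v\,dv}{1-v^2}\,2\ln\frac{1+v}{2}=2\ln^22-\zeta_2 .
\end{align}
The term $-1$ in the integrand removes $\tau'$. Integrating over $C$, we obtain
for the inner part
\begin{multline}
2\Big[\ln\frac{16}{27}\,\ln\frac1\tau+\zeta_2+3\Li(-\tfrac13)+k_<\Big]
+\Big[\ln16\,\ln\frac1\tau+\zeta_2+3\Li(-3)+k_>\Big]\\
=6\ell\ln\frac1\tau-\zeta_2-4\Theta-2\ln^22 .
\label{in}
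\end{multline}
We used $\Li(-\frac13)=-\Theta-\frac12\ell^2$ and
$\Li(-3)+\Li(-\frac13)=-\zeta_2-\frac12\ln^23$.

Above the split we can set $e_i=x_i$. Then
\[
G\Delta_0=\sum_i\frac{4}{x_iS}-\frac S\Pi,\qquad
G\Delta_i=\frac4{x_i(S-2x_i)}-\frac{S-2x_i}{\Pi}.
\]
At $x_1=1$, in units of $\Gamma(1+\eps)/(4\pi)^{1-\eps}$ and through $O(\eps)$,
the required integrals over ${\bf k}_2$ are
\begin{gather*}
\int\frac1S=\frac{(4/3)^\eps}{2\eps},\qquad \int\frac1{x_2S}=\frac a2,\qquad
\int\frac1{x_2x_3}=-\frac2\eps+2\zeta_2\eps,\\
\int\frac1{S-2x_1}=\frac{4^\eps\cos\pi\eps}{2\eps},\qquad
\int\frac1{x_3(S-2x_3)}=-\frac{4^{-\eps}(1-\zeta_2\eps^2)}{2\eps},
\end{gather*}
with $a$ from Eq.~(\ref{a}). By Eq.~(\ref{tree}), the outer part is
\[
\frac{\tau^{2\eps}}{2\eps}
\big[6\ell+\eps\,(8\Theta+3\ell^2-4\zeta_2+4\ln^22)\big].
\]
Adding Eq.~(\ref{in}) gives $W_0$ in Eq.~(\ref{W}).

\smallskip
\noindent{\it (c) The integrals $W_1$ and $W_2$}.
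The measure $dt_1dt_2/(t_1t_2|X_3|)$ on the surface is proportional to
$\delta(G_e)\,d^3x$. Consider the vector field
\begin{equation}
\V=4\sum_ix_i\Big[(S+2)(S+3)+\frac{C(S-2x_i)(S-3x_i)}{G}\Big]
\frac{\partial}{\partial x_i}.
\end{equation}
It satisfies $\V(G_e/G)=(8S^2+144\Pi/G)\,G_e/G$, so it is tangent to the
surface. Define $\theta$ by $x_3=x_1+x_2-2\sqrt{x_1x_2}\cos\theta$. On the
surface, direct differentiation gives
\begin{align}
\V C&=C(C-1)(C+3), & \V G&=G(2C^2-4C+6)+C(C-3)^2,\nonumber\\
\sqrt G\,\V\theta&=C(C-3X_3), & {\rm div}(\sqrt G\,\V)&=2\sqrt G\,C(C+1),
\end{align}
where the divergence refers to the measure above.

The function
$\Phi=\sqrt{G_\pm}\langle(x_3-x_\pm)^{-1}\rangle
=\sin\theta\,\langle(\cos\theta-\cos\theta')^{-1}\rangle$
is an average with weight $\sin^{-2\eps}\theta'$. Integration by parts in
$\theta'$ gives $d\Phi/d\theta=2\eps(1-\Phi\cot\theta)$. We now integrate
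${\rm div}[\varphi(C)(x_1x_2)^{-\eps}\Phi\sqrt G\,\V]$ over each sheet, for a
function $\varphi$ to be chosen. The boundary terms, at $x_i=0$ and at
infinity, vanish in dimensional regularization. Hence
\begin{equation}
\U\Big[GC\frac{d}{dC}\big\{(C-1)(C+3)\varphi\big\}\Big]
=\eps\,\U[\varphi\,\V G]-2\eps\,\Sigma[\varphi\,C(C-3X_3)],\qquad
\Sigma[F]=\int dm\sum_\pm\frac{F_\pm}{X_\pm}.
\end{equation}
Write $\U_j=\U[GC^j]$. The choices $\varphi=1/(C+3)$ and $\varphi=1$ give
\begin{align}
(1-2\eps)\U_1+10\eps\U_0
&=\frac{24}{\eps}+\eps\,\Xi+\eps\,\U\Big[\frac{C(C-3)^2}{C+3}\Big],
\label{i1}\\
(2-2\eps)\U_2+(2+4\eps)\U_1-6\eps\U_0&=\frac{48}{d}+\eps\,\U[C(C-3)^2],
\label{i2}
\end{align}
where $\Xi=36\,\U[G/(C+3)]-18\,\Sigma[(1+X_3)/(C+3)]$. Only the poles of the
quantities multiplied by $\eps$ are needed.

The last integrals in Eqs.~(\ref{i1}) and (\ref{i2}) are finite. The factor
$(C-3)^2$ excludes an infrared pole, and by power counting an ultraviolet pole
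could come only from $C^2$ or $C^3$. In the original integral $U$, where all
$t_i<1$, write $C^2=4e_\Sigma^2+\sum t_i\sum t_j^{-1}$. For $U[C^2]$, the first
term gives $12J_0^2=\int dm\,Q_{C^2}$, and the second converges in the
ultraviolet. For $U[C^3]$, the first term gives
$\int dm\,Q_{C^3}-48/\eps+O(1)$. The second has only three equal
subdivergences. For $x_1\simeq x_2\to\infty$ its integrand tends to
$16t_3/(e_3x_1)$, so they add up to $+48/\eps$. Thus neither $\U[C^2]$ nor
$\U[C^3]$ has an ultraviolet pole.

Only the $-$ sheet contributes to the poles of $\Xi$:
\[
\Xi=18\int\frac{dm}{C_-+3}+36\int dm\,\frac{\varrho-1}{C_-+3}+O(1).
\]
In the first integral we separate the constant $\frac13$ in the region $t_1<1$.
The rest diverges only when one of $x_1,x_2$ grows with the other fixed, and so
\[
\int\frac{dm}{C_-+3}=\frac{2}{3\eps^2}+\frac2\eps
\Big[2\int_0^1\frac{dt}{t}\Big(\frac1{t+3}-\frac13\Big)
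+\int_1^\infty\frac{dt}{t(t+3)}\Big]+O(1)
=\frac2{3\eps^2}+\frac{2\ln4-4\ell}{3\eps}+O(1).
\]
The second integral diverges only for $t_1,t_2\to0$, where $C_-\to0$. Its pole
is
\[
\frac1{3\eps}\int_0^\infty\frac{dv}{v}
\Big[\frac{\sqrt{1+v+v^2}}{1+v}-1\Big]=\frac{1}{3\eps}\ln\frac{16}{27}.
\]
Therefore $\Xi=12/\eps^2+12\ell/\eps+O(1)$. From part (b),
$\U_0=3/\eps^2+3\ell/\eps+O(1)$. Equations (\ref{i1}) and (\ref{i2}) now yield
\begin{equation}
\U_1=\frac6\eps+12-18\ell+O(\eps),\qquad \U_2=\frac3\eps-9+27\ell+O(\eps).
\end{equation}
Finally, Eqs.~(\ref{div}) and (\ref{Q}) give $W_1=\U_1-3J_0^2$ and
$W_2=\U_2-3J_0^2+(72-48/d)J_1^2$. This completes the derivation of
Eq.~(\ref{W}).

\end{document}
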